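\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\lw}{(\ell_\infty)_w}

\title[Borel measures for the weak topology of $\ell_\infty$]{Borel measures and covering properties for the weak topology of $\ell_\infty$}
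\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hausdorff space is a Radon space if each finite Borel measure on it is inner regular with respect to compact sets. Talagrand found a Banach space which is not a Radon space in the weak topology, and de Mar\'ia and Rodr\'iguez-Salinas (1991) showed that $\ell_\infty/c_0$ is another one. We settle the case of $\ell_\infty$. We construct in ZFC a probability measure on the weakly Borel subsets of $\ell_\infty$ for which every point has a weak neighborhood of measure zero, and which has no extension to the norm Borel sets. This answers two questions of Fremlin in the negative. We prove also that $\ell_\infty$ with the weak topology and $C_p(\beta\NN)$ are not weakly $\theta$-refinable; this strengthens a theorem of Dow, Junnila and Pelant on $C_p(\beta\omega_1)$. As an application, a Dedekind $\sigma$-complete Banach lattice is weakly $\theta$-refinable in the weak topology if and only if its norm is order continuous.
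\end{abstract}

\maketitle

\section{Introduction}

For a Banach space $E$ we write $E_w$ for $E$ with its weak topology. Although $E_w$ is not metrizable when $E$ is infinite dimensional, it often behaves like a metric space with regard to networks, open covers and Borel measures; see \cite{Edgar,Hansell,DJP,GKKM}. This paper concerns the last two of these for $E=\ell_\infty$.

A Hausdorff space $X$ is a \emph{Radon space} if every finite Borel measure on $X$ is inner regular with respect to compact sets \cite{Schwartz}. A cardinal $\kappa$ is \emph{measure-free} if there is no probability measure which is defined on all subsets of $\kappa$ and vanishes on singletons. If $E$ has an equivalent Kadec norm, then its weak and norm Borel sets coincide \cite{Edgar}, and so $E_w$ is a Radon space provided the density of $E$ is measure-free. Schwartz asked whether this conclusion holds for all Banach spaces. Talagrand showed that it fails for the bounded countably supported functions on an uncountable set (see \cite{Tal84}), and de Mar\'ia and Rodr\'iguez-Salinas \cite{MRS} showed that it fails for $\ell_\infty/c_0$.

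Both spaces contain $c_0(\omega_1)$, so neither embeds into $\ell_\infty$. For $\ell_\infty$ itself Talagrand \cite{Tal78} proved that the weak and norm Borel sets differ. Fremlin and Talagrand \cite{FT} found a measure which is not $\tau$-additive on the smaller $\sigma$-algebra generated by the functionals. The following problems are posed in \cite[466Z]{Fr4}, and we know of no earlier solution.
\begin{enumerate}
\item[(a)] \emph{Can every Borel probability measure on $\lw$ be extended to the norm Borel sets?}
\item[(b)] \emph{Is $\lw$ a Radon space if $\cc$ is measure-free?}
\end{enumerate}
The hypothesis in (b) excludes a trivial counterexample, since $\ell_\infty$ contains a weakly closed discrete set of cardinality $\cc$. Our main result answers both questions without any additional set-theoretic assumption. Below we identify $\ell_\infty$ with $C(\beta\NN)$, and $C_p(K)$ is the space $C(K)$ with the pointwise topology.

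\begin{theorem}\label{tMain}
There is a Borel probability measure $m$ on $\lw$ such that
\begin{enumerate}
\item[(i)] $\ell_\infty$ is covered by sets of $m$-measure zero which are open in $C_p(\beta\NN)$, and hence weakly open;
\item[(ii)] $m$ does not extend to a measure on the norm Borel subsets of $\ell_\infty$.
\end{enumerate}
In particular, neither $\lw$ nor $C_p(\beta\NN)$ is a Radon space.
\end{theorem}

The topological property usually used to show that Borel measures are $\tau$-additive is the following one (see \cite{GP}). A space $X$ is \emph{weakly $\theta$-refinable} if every open cover of $X$ has an open refinement $\bigcup_{n\in\NN}\UU_n$ such that each point belongs, for some $n$, to at least one and only finitely many members of $\UU_n$. All metacompact spaces and all $\sigma$-spaces have this property. Hansell \cite{Hansell} proved that $E_w$ has it hereditarily if $E$ has a Kadec norm. Dow, Junnila and Pelant \cite{DJP} proved that $C_p(\beta\omega_1)$ is not weakly $\theta$-refinable. We show that $\omega_1$ can be replaced by $\NN$.

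\begin{theorem}\label{tCover}
The spaces $\lw$ and $C_p(\beta\NN)$ are not weakly $\theta$-refinable.
\end{theorem}

The failures of the Radon property and of weak $\theta$-refinability quoted above are all special cases of these theorems (Corollary \ref{cContain}). In Section \ref{sLattice} we characterize both properties for Dedekind $\sigma$-complete Banach lattices.

One step of our argument resembles the proof by Gabriyelyan, K\c{a}kol, Kubi\'s and Marciszewski \cite{GKKM} that $\ell_1(\RR)$ is an $\aleph$-space in the weak topology, which in turn draws on \cite{MarPol}. That proof cuts the space into countably many pieces by means of a countable norming set. Then it uses the additivity of the norm: if the part of a vector on a fixed finite set nearly exhausts the norm available in the piece, the rest of the vector is small \cite[Lemma 4.3]{GKKM}. The space $\ell_\infty$ has a countable norming set too, but it is not an $\aleph$-space in the weak topology \cite[Section 6]{GKKM}. We apply an exhaustion argument in its dual, where the norm is again additive on disjoint sets. The finite sets correspond to an ideal of ``thin'' subsets of $\NN$, and the weakly open pieces to sets of positive outer measure. The outcome is Lemma \ref{lExhaust}, which controls uncountably many weak neighborhoods at once and is also akin to Rosenthal's lemma \cite{Ros}.

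We use two ideas from elsewhere. Sparse random sets of integers with independent elements are those of Erd\H{o}s and R\'enyi \cite{ER}. The device of enlarging a product measure on $\{0,1\}^\NN$ by nonmeasurable sets in order to obtain a measure on $\ell_\infty$ is due to Fremlin and Talagrand \cite{FT}. Here we mix a continuous scale of product measures, chosen so that each of them absorbs all the earlier ones. This is what makes \emph{all} weakly open sets measurable.

\section{Notation and some classical facts}

All Banach spaces are real, and $\NN=\{1,2,\dots\}$. Let $\Omega$ be the family of all subsets of $\NN$. We identify $\Omega$ with $\{0,1\}^\NN\subset\ell_\infty$. For subsets of $\Omega$, the words \emph{compact} and \emph{Borel} refer to the product topology, while \emph{weakly open} refers to the topology inherited from $\lw$. A compact subset of $\Omega$ is closed in $C_p(\beta\NN)$. A \emph{cylinder} is a set of the form $\{y\in\Omega: y\cap[1,N]=F\}$ with $F\subset\{1,\dots,N\}$; there are countably many cylinders.

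The dual of $\ell_\infty$ is the space of bounded finitely additive measures on $\NN$. Let $\MM$ be the set of those measures which are nonnegative and vanish on finite sets. For a free ultrafilter $u$, the measure $\delta_u\in\MM$ equals $1$ on the members of $u$ and $0$ on all other sets. For $x\in\Omega$ and $\nu\in\MM$ put
\[
W(x,\nu):=\{y\in\Omega:\ \nu(x\sd y)<1\}.
\]

\begin{lemma}\label{lNbhd}
If $U\subset\Omega$ is weakly open and $x\in U$, then there are a cylinder $O\ni x$ and $\nu\in\MM$ such that $O\cap W(x,\nu)\subset U$.
\end{lemma}

\begin{proof}
Take functionals $f_1,\dots,f_k$ and $\delta>0$ such that $U$ contains every $y\in\Omega$ with $|f_j(y)-f_j(x)|<\delta$ for all $j\leq k$. Put $\lambda:=\sum_j|f_j|$ and $\lambda_0(y):=\sum_{i\in y}\lambda(\{i\})$. Then $\nu:=\frac{2}{\delta}(\lambda-\lambda_0)$ belongs to $\MM$. Choose $N$ with $\sum_{i>N}\lambda(\{i\})<\delta/2$, and let $O:=\{y: y\cap[1,N]=x\cap[1,N]\}$. For $y\in O\cap W(x,\nu)$ we have $|f_j(y)-f_j(x)|\leq\lambda(x\sd y)<\delta$.
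\end{proof}

Every sequence $(p_i)$ in $(0,1)$ determines a product measure on $\Omega$, under which the events $\{x: i\in x\}$ are independent and have probabilities $p_i$. The next fact follows from Kakutani's theorem \cite{Kak}, because
\[
(\sqrt p-\sqrt q)^2+(\sqrt{1-p}-\sqrt{1-q})^2\leq\frac{(p-q)^2}{p(1-p)}\qquad(0<p,q<1).
\]

\begin{fact}\label{fKak}
If $p_i,q_i\in(0,1)$ and $\sum_i\frac{(p_i-q_i)^2}{p_i(1-p_i)}<\infty$, then the product measures determined by $(p_i)$ and $(q_i)$ have the same null sets.
\end{fact}

We recall also the standard way of extending a measure.

\begin{fact}\label{fExt}
Let $P$ be a Borel probability measure on $\Omega$, and let $\II$ be a $\sigma$-ideal of subsets of $\Omega$ such that $P(B)=0$ for every Borel set $B\in\II$. Then $\Sigma:=\{B\sd N: B\text{ Borel},\ N\in\II\}$ is a $\sigma$-algebra, and $\mu(B\sd N):=P(B)$ is a well defined probability measure on $\Sigma$.
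\end{fact}

The last fact is needed only for Theorem \ref{tMain}(ii). Part (i) is Ulam's theorem \cite{Ulam}. For part (ii) see \cite[\S\S543--544]{Fr5}; it is enough to know it for Lebesgue measure, by the isomorphism theorem for atomless Borel probability measures.

\begin{fact}\label{fUlam}
\begin{enumerate}
\item[(i)] If a finite measure is defined on all subsets of a set, then every union of $\aleph_1$ sets of measure zero has measure zero.
\item[(ii)] Suppose that some atomless Borel probability measure on a Polish space extends to a measure defined on all subsets. Then every atomless Borel probability measure on a Polish space admits a set of cardinality $\aleph_1$ and of positive outer measure.
\end{enumerate}
\end{fact}

\section{Some properties of random thin sets}

For $i\in\NN$ and $t\in(0,1)$ put
\[
L_i:=\log(i+2)>1,\qquad p_i(t):=\frac{\exp(L_i^{\,t})}{2(i+2)} .
\]
Then $0<p_i(t)<1/2$, and $p_i(t)$ increases with $t$.

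\begin{lemma}\label{lSums}
Let $s,t\in(0,1)$. Then
\begin{enumerate}
\item[(i)] $\sum_ip_i(t)=\infty$ and $\sum_ip_i(s)p_i(t)<\infty$;
\item[(ii)] if $s<t$, then $p_i(s)/p_i(t)\to0$ and $\sum_ip_i(s)^2/p_i(t)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $i$ we have $\frac1{2(i+2)}\leq p_i(t)\leq(i+2)^{-3/4}$, and likewise for $s$. This gives (i). If $s<t$, then $p_i(s)/p_i(t)=\exp(L_i^s-L_i^t)\to0$, and for large $i$
\[
\frac{p_i(s)^2}{p_i(t)}=\frac{\exp(2L_i^s-L_i^t)}{2(i+2)}\leq\frac1{(i+2)L_i^2}.\qedhere
\]
\end{proof}

Let $P_t$ be the product measure determined by $(p_i(t))_i$. The function $t\mapsto P_t(B)$ is continuous if $B$ is a cylinder, so it is Borel for every Borel set $B$. Define
\[
P(B):=\int_0^1P_t(B)\,dt,
\]
and let $P^*$ be the associated outer measure. A set $A\subset\Omega$ is \emph{null} if $P^*(A)=0$. The words \emph{almost all} refer to $P$ unless another measure is named. Non-null sets are never assumed to be measurable.

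The parameter $t$ can be recovered from the random set. Put $\sigma_n(t):=\sum_{i\leq n}p_i(t)$ and define a Borel function $h:\Omega\to[0,1]$ by
\[
h(x):=\inf\Big(\{1\}\cup\Big\{s\in\Q\cap(0,1):\ \lim_n\frac{|x\cap[1,n]|}{\sigma_n(s)}=0\Big\}\Big).
\]
Since $\sigma_n(t)\to\infty$, the strong law for independent events \cite[\S2.3]{Dur} gives $|x\cap[1,n]|/\sigma_n(t)\to1$ for $P_t$-almost all $x$. By Lemma \ref{lSums}, $\sigma_n(s)/\sigma_n(t)\to0$ whenever $s<t$. Hence
\begin{equation}\label{eHeight}
h(x)=t\quad\text{for $P_t$-almost all }x.
\end{equation}
So $h$ is uniformly distributed under $P$. In particular, the level sets of $h$ are null, $P$ is atomless, and almost all $x$ are infinite.

We call $z\subset\NN$ \emph{thin} if $\sum_{i\in z}p_i(s)<\infty$ for every $s\in(0,1)$. It suffices to check this for rational $s$. The thin sets form a Borel ideal which contains all finite sets.

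\begin{lemma}\label{lThin}
The following hold for $P$, and also for each of the measures $P_t$.
\begin{enumerate}
\item[(i)] Almost all $x$ are thin.
\item[(ii)] If $z$ is thin, then $x\cap z$ is finite for almost all $x$.
\item[(iii)] If $\nu\in\MM$, then $\nu(x)=0$ for almost all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $P_t$-expectation of $\sum_{i\in x}p_i(s)$ is finite by Lemma \ref{lSums}(i). This gives (i) for $P_t$, and the Borel--Cantelli lemma gives (ii) for $P_t$. The sets involved are Borel, so (i) and (ii) hold also for $P$.

(iii) Let $c:=\sup\{\nu(z): z\text{ is thin}\}$ and take thin sets $z_n$ with $\nu(z_n)\to c$. Almost every $x$ is thin and has finite intersection with each $z_n$. For such $x$ we have $\nu(x)+\nu(z_n)=\nu(x\cup z_n)\leq c$ for all $n$, so $\nu(x)=0$.
\end{proof}

We need a version of (iii) for a family of measures which depend on a point in an arbitrary way. This is our counterpart of \cite[Lemma 4.3]{GKKM}.

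\begin{lemma}\label{lExhaust}
Let $A\subset\Omega$ be non-null and let $\nu_x\in\MM$ for $x\in A$. Then there are a thin set $r$ and a non-null set $A'\subset A$ with the following property: if $z$ is thin and $z\cap r$ is finite, then $\nu_x(z)<1$ for almost all $x\in A'$.
\end{lemma}

\begin{proof}
Passing to a non-null subset of $A$, we may assume that $\nu_x(\NN)\leq M$ for some $M$ and all $x\in A$. Let $T$ be the set of all $c\geq0$ such that $\{x\in A:\nu_x(r)\geq c\}$ is non-null for some thin $r$. Then $0\in T\subset[0,M]$. Choose $c\in T$ with $c>\sup T-1$, and a thin set $r$ for which
\[
A':=\{x\in A:\ \nu_x(r)\geq c\}
\]
is non-null. Let $z$ be thin with $z\cap r$ finite. If $x\in A'$ and $\nu_x(z)\geq1$, then
\[
\nu_x(r\cup z)=\nu_x(r)+\nu_x(z)\geq c+1 .
\]
As $r\cup z$ is thin and $c+1\notin T$, the set of such $x$ is null.
\end{proof}

The next lemma explains the choice of the numbers $p_i(t)$.

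\begin{lemma}\label{lAbsorb}
Let $t\in(0,1)$ and let $D$ be a Borel set with $P_t(D)>0$. Then for almost every $x$ with $h(x)<t$ there is $x'\in\Omega$ such that $x\sd x'$ is finite and
\[
P_t(\{y:\ x'\cup y\in D\})>0.
\]
\end{lemma}

\begin{proof}
Let $G$ be the Borel set of all $x'$ satisfying the last inequality. Let $G^*$ be the set of all $x$ which differ from a member of $G$ by a finite set. Then $G^*$ is a Borel tail event.

Fix $s<t$. The image of $P_s\times P_t$ under the map $(x,y)\mapsto x\cup y$ is the product measure determined by $q_i:=p_i(t)+p_i(s)(1-p_i(t))$. We have
\[
\frac{(q_i-p_i(t))^2}{p_i(t)(1-p_i(t))}\leq\frac{p_i(s)^2}{p_i(t)} .
\]
By Lemma \ref{lSums}(ii) and Fact \ref{fKak}, this image gives positive measure to $D$. Fubini's theorem yields $P_s(G)>0$, and so $P_s(G^*)=1$ by the zero--one law.

Thus the Borel set $\{h<t\}\setminus G^*$ has $P_s$-measure zero for every $s<t$. By \eqref{eHeight} the same is true for $s\geq t$. Hence this set is null.
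\end{proof}

\section{$P$ extends to the weakly Borel sets}

Let $b\in(0,1)$, let $A$ be a non-null subset of $\{h<b\}$, and let $\nu_x\in\MM$ for $x\in A$. Every set of the form
\begin{equation}\label{eExc}
Q=\{h>b\}\setminus\bigcup_{x\in A}W(x,\nu_x)
\end{equation}
will be called \emph{exceptional}. We do not claim that such sets are null. The following proposition, which is the main step of the paper, allows us to give them measure zero all at once.

\begin{proposition}\label{pInner}
If $C$ is a Borel set with $P(C)>0$, then $C$ cannot be covered by countably many exceptional sets.
\end{proposition}

\begin{proof}
For $k\in\NN$ let $Q_k$ be the exceptional set given by $b_k$, $A_k$ and $(\nu^k_x)_{x\in A_k}$. Lemma \ref{lExhaust} provides a thin set $r_k$ and a non-null set $A_k'\subset A_k$ for each $k$. Choose $t$ with $P_t(C)>0$. By \eqref{eHeight} there is a compact set $D_0\subset C\cap\{h=t\}$ with $P_t(D_0)>0$. Put $z_0:=\emptyset$.

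We shall construct sets $z_k\in\Omega$ and compact sets $D_k\subset\Omega$ such that, writing
\[
C_k:=\{z_k\cup y:\ y\in D_k\},
\]
we have
\begin{enumerate}
\item[(1)] $z_k$ is thin, and $z_k\cap r_j$ is finite for every $j\in\NN$;
\item[(2)] $P_t(D_k)>0$;
\item[(3)] $C_k\subset C_{k-1}\setminus Q_k$ for $k\geq1$.
\end{enumerate}
Suppose that $z_{k-1}$ and $D_{k-1}$ are given. If $b_k\geq t$, then $Q_k$ misses $C_0=D_0$, and we put $z_k:=z_{k-1}$ and $D_k:=D_{k-1}$. So assume that $b_k<t$; then $A'_k\subset\{h<t\}$.

\emph{Step 1. The choice of $z_k$.} Each of the following conditions holds for almost all $x\in A_k'$:
\begin{itemize}
\item $x$ is thin and $x\cap r_j$ is finite for every $j$ (Lemma \ref{lThin});
\item $\nu_x^k(z_{k-1})<1$ (by (1) and the choice of $r_k$ and $A_k'$);
\item there is $x'$ with $x\sd x'$ finite and $P_t(\{y:x'\cup y\in D_{k-1}\})>0$ (by (2) and Lemma \ref{lAbsorb}).
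\end{itemize}
Since $A_k'$ is non-null, we can fix $x\in A_k'$ satisfying all of them, together with a corresponding $x'$. Put $z_k:=z_{k-1}\cup x'$. Then (1) holds.

\emph{Step 2. The choice of $D_k$.} The measure $\nu^k_x$ is now fixed, so by Lemma \ref{lThin}(iii) we have $\nu_x^k(y)=0$ for $P_t$-almost all $y$. Hence there is a compact set
\[
D_k\subset\{y:\ x'\cup y\in D_{k-1}\ \text{ and }\ \nu_x^k(y)=0\}
\]
with $P_t(D_k)>0$. To check (3), let $y\in D_k$ and $w:=z_k\cup y$. Then $w=z_{k-1}\cup(x'\cup y)$ belongs to $C_{k-1}$. Moreover $x\sd w\subset(x\sd x')\cup z_{k-1}\cup y$, so
\[
\nu_x^k(x\sd w)\leq\nu_x^k(z_{k-1})+\nu_x^k(y)<1 .
\]
Thus $w\in W(x,\nu^k_x)$, and $w\notin Q_k$. This completes the construction.

Each $C_k$ is nonempty and compact, being a continuous image of $D_k$. By (3) these sets have a common point, and this point belongs to $C\setminus\bigcup_kQ_k$.
\end{proof}

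Let $\II$ be the $\sigma$-ideal generated by the null sets and the exceptional sets. If a Borel set $B$ belongs to $\II$, then after removing a Borel null set it is covered by countably many exceptional sets. So $P(B)=0$ by Proposition \ref{pInner}. Fact \ref{fExt} now gives a $\sigma$-algebra $\Sigma$ and a probability measure $\mu$ on $\Sigma$ which extends $P$ and vanishes on $\II$.

We need one more piece of notation. Let $A\subset\Omega$, and suppose that a cylinder $O_x\ni x$ is assigned to every $x\in A$. For each cylinder $O$ put
\begin{equation}\label{eAO}
\begin{split}
A_O&:=\{x\in A:\ O_x=O\},\\
a_O&:=\inf\big(\{1\}\cup\{b\in(0,1):\ A_O\cap\{h<b\}\text{ is non-null}\}\big).
\end{split}
\end{equation}
Let $J$ be the countable set of all pairs $(O,b)$, where $O$ is a cylinder and $b$ is a rational number with $a_O<b<1$. Define the Borel set
\begin{equation}\label{eHull}
B:=\bigcup_O\big(O\cap\{h>a_O\}\big)=\bigcup_{(O,b)\in J}\big(O\cap\{h>b\}\big).
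\end{equation}

\begin{lemma}\label{lHull}
The set $A\setminus B$ is null, and $A_O\cap\{h<b\}$ is non-null for every $(O,b)\in J$.
\end{lemma}

\begin{proof}
The second assertion is immediate from the definition of $a_O$. The set $A_O\cap\{h<a_O\}$ is a countable union of null sets, and $\{h=a_O\}$ is null. Since $A_O\subset O$, it follows that $A_O\setminus B$ is null for each of the countably many cylinders $O$.
\end{proof}

\begin{theorem}\label{tOpen}
Every weakly open set $U\subset\Omega$ belongs to $\Sigma$, and $\mu(U)=P^*(U)$. Consequently, $\Sigma$ contains $H\cap\Omega$ for every Borel subset $H$ of $\lw$.
\end{theorem}

\begin{proof}
For every $x\in U$ use Lemma \ref{lNbhd} to choose a cylinder $O_x\ni x$ and $\nu_x\in\MM$ with $O_x\cap W(x,\nu_x)\subset U$. Apply \eqref{eAO} and \eqref{eHull} with $A:=U$. By Lemma \ref{lHull} the set $U\setminus B$ is null.

Let $(O,b)\in J$. Then $A_O\cap\{h<b\}$ is non-null, so together with $b$ and the measures $\nu_x$ it determines an exceptional set $Q$ by \eqref{eExc}. If $y\in O\cap\{h>b\}$ and $y\notin Q$, then $y\in O_x\cap W(x,\nu_x)\subset U$ for some $x\in A_O$. Hence $B\setminus U$ is covered by countably many exceptional sets.

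So $U\sd B\in\II$, which means that $U\in\Sigma$ and $\mu(U)=P(B)$. As $U\setminus B$ is null, $P^*(U)\leq P(B)=\mu(U)$. The opposite inequality holds because $\mu$ extends $P$.
\end{proof}

\section{Proof of Theorem \ref{tMain}}\label{sMain}

Fix a compact set $Z\subset\Omega$ which consists of infinite sets and satisfies $P(Z)>0$. For a free ultrafilter $u\in\beta\NN\setminus\NN$ put
\[
V_u:=\{f\in C(\beta\NN):\ f(u)>1/2\}.
\]
Then $V_u\cap\Omega=\{y:\delta_u(y)=1\}$, and this set is null by Lemma \ref{lThin}(iii). Every infinite subset of $\NN$ belongs to a free ultrafilter. Therefore
\begin{equation}\label{eCover}
\VV:=\{\ell_\infty\setminus Z\}\cup\{V_u:\ u\in\beta\NN\setminus\NN\}
\end{equation}
is an open cover of $C_p(\beta\NN)$.

\begin{proof}[Proof of Theorem \ref{tMain}]
By Theorem \ref{tOpen}, the formula
\[
m(H):=\frac{\mu(H\cap Z)}{P(Z)}
\]
defines a Borel probability measure on $\lw$. It vanishes on all members of $\VV$, which proves (i). It follows that $m$ vanishes on every compact subset of $C_p(\beta\NN)$, and in particular on every weakly compact set. The Borel sets of $C_p(\beta\NN)$ are weakly Borel, so neither of the two spaces is a Radon space.

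(ii) Suppose that $m$ extends to a measure $\lambda$ on the norm Borel sets. Distinct points of $Z$ are at distance $1$, so every subset of $Z$ is norm closed. Thus $\lambda$ is defined on all subsets of $Z$, and it extends the atomless Borel probability measure $P/P(Z)$ on $Z$.

Choose $b\in(0,1)$ with $P(Z\cap\{h>b\})>0$. The Borel set $Y:=\{x: x\text{ is infinite and }h(x)<b\}$ has measure $b$. Applying Fact \ref{fUlam}(ii) to the normalized restriction of $P$ to $Y$, we obtain a non-null set $A\subset Y$ of cardinality $\aleph_1$. For each $x\in A$ take a free ultrafilter $u(x)$ containing $x$, and put $V:=\bigcup_{x\in A}V_{u(x)}$. Since $W(x,\delta_{u(x)})=V_{u(x)}\cap\Omega$, the set $\{h>b\}\setminus V$ is exceptional. Hence
\[
\lambda(V\cap Z)=m(V)\geq\frac{P(Z\cap\{h>b\})}{P(Z)}>0 .
\]
On the other hand, $V\cap Z$ is a union of $\aleph_1$ sets of $\lambda$-measure zero. This contradicts Fact \ref{fUlam}(i).
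\end{proof}

\begin{remark}
A measure as in Theorem \ref{tMain} cannot be two-valued, in contrast to the Dieudonn\'e measure on $\omega_1$. Indeed, for a two-valued Borel probability measure on $\lw$ each coordinate is almost everywhere constant, so the measure is concentrated at a point.
\end{remark}

The definition of a Radon space involves all finite Borel measures. Our method does not decide what happens for the regular ones.

\begin{question}
Suppose that $\cc$ is measure-free. Let a finite Borel measure on $\lw$ be inner regular with respect to closed sets. Must it be inner regular with respect to compact sets?
\end{question}

\section{$\ell_\infty$ is not weakly $\theta$-refinable in the weak topology}

To avoid any assumption on the cardinal $\cc$, we derive Theorem \ref{tCover} directly from the properties of the ideal $\II$.

\begin{lemma}\label{lSplit}
Let $A\subset\Omega$ be non-null, and let $g$ be a function on $A$ all of whose fibers are null. Then there are non-null sets $A^1,A^2,\dots\subset A$ whose images under $g$ are pairwise disjoint.
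\end{lemma}

\begin{proof}
Since $|A|\leq\cc$, we may assume that $g$ takes values in $\{0,1\}^\NN$. If each coordinate of $g$ were constant on $A$ outside a null set, then $g$ would be constant outside a null set. This is impossible, because $A$ is non-null and the fibers are null. So some coordinate of $g$ splits $A$ into two non-null sets with disjoint images. Let $A^1$ be the first of them, repeat the argument for the second, and continue in this way.
\end{proof}

\begin{proposition}\label{pOrder}
Let $\UU$ be a family of weakly open subsets of $\ell_\infty$ such that $U\cap\Omega$ is null for every $U\in\UU$. Then the points of $\Omega$ which lie in at least one and only finitely many members of $\UU$ form a set in $\II$.
\end{proposition}

\begin{proof}
Put $A:=\Omega\cap\bigcup\UU$. For each $x\in A$ choose $U_x\in\UU$ containing $x$. Then choose a cylinder $O_x\ni x$ and $\nu_x\in\MM$ with $O_x\cap W(x,\nu_x)\subset U_x$. Define $A_O$, $J$ and $B$ as in \eqref{eAO} and \eqref{eHull}. The function $x\mapsto U_x$ has null fibers.

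Fix $(O,b)\in J$. By Lemmas \ref{lHull} and \ref{lSplit} there are non-null sets $A^j\subset A_O\cap\{h<b\}$, $j\in\NN$, such that $U_x\neq U_{x'}$ whenever $x\in A^j$, $x'\in A^{j'}$ and $j\neq j'$. Let $Q(O,b,j)$ be the exceptional set determined by $b$, $A^j$ and $(\nu_x)_{x\in A^j}$. Suppose that $y\in O\cap\{h>b\}$ lies in none of the sets $Q(O,b,j)$. Then for every $j$ there is $x_j\in A^j$ with $y\in O\cap W(x_j,\nu_{x_j})\subset U_{x_j}$. So $y$ belongs to infinitely many members of $\UU$.

Consequently, the set in question is covered by the null set $A\setminus B$ and the countably many exceptional sets $Q(O,b,j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tCover}]
The cover $\VV$ from \eqref{eCover} is open for both topologies. So it is enough to show that $\VV$ has no weakly open refinement $\bigcup_n\UU_n$ as in the definition of weak $\theta$-refinability. Suppose that it has one, and let $\UU_n'$ consist of the members of $\UU_n$ which meet $Z$. Every member of $\UU'_n$ is contained in some $V_u$, so its intersection with $\Omega$ is null. Every point of $Z$ belongs, for some $n$, to at least one and only finitely many members of $\UU_n'$. By Proposition \ref{pOrder} we get $Z\in\II$, which is impossible since $P(Z)>0$.
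\end{proof}

\begin{corollary}\label{cContain}
The following spaces are neither Radon spaces nor weakly $\theta$-refinable:
\begin{enumerate}
\item[(i)] $E_w$, for every Banach space $E$ containing an isomorphic copy of $\ell_\infty$;
\item[(ii)] $C_p(K)$, for every compact space $K$ which maps continuously onto $\beta\NN$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), $\lw$ is homeomorphic to a closed subspace of $E_w$. In case (ii), composition with the surjection is a homeomorphism of $C_p(\beta\NN)$ onto the closed subspace of $C_p(K)$ consisting of the functions which are constant on its fibers. Both properties pass to closed subspaces, so Theorems \ref{tMain} and \ref{tCover} apply.
\end{proof}

Part (i) covers $\ell_\infty/c_0$, $L_\infty[0,1]$ and the bounded countably supported functions on any infinite set. Part (ii) covers $\beta\omega_1$.

\begin{remark}
By \cite{DJP}, the weak topology of a Banach space of density at most $\aleph_1$ is hereditarily meta-Lindel\"of. So under the continuum hypothesis the cover $\VV$ has a point-countable weakly open refinement. It follows that ``finitely many'' in Proposition \ref{pOrder} cannot be replaced in ZFC by ``countably many''.
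\end{remark}

\section{An application to Banach lattices}\label{sLattice}

For a large class of Banach lattices, a copy of $\ell_\infty$ is the only obstruction to the two properties we have considered.

\begin{theorem}
For a Dedekind $\sigma$-complete Banach lattice $E$ the following are equivalent:
\begin{enumerate}
\item[(i)] $E_w$ is weakly $\theta$-refinable;
\item[(ii)] every topological subspace of $E_w$ is weakly $\theta$-refinable;
\item[(iii)] the norm of $E$ is order continuous.
\end{enumerate}
If the density of $E$ is measure-free, they are also equivalent to
\begin{enumerate}
\item[(iv)] $E_w$ is a Radon space.
\end{enumerate}
\end{theorem}

\begin{proof}
If (iii) fails, then $E$ contains a copy of $\ell_\infty$ by \cite[1.a.7, 1.a.8]{LT}. So (i) and (iv) fail by Corollary \ref{cContain}. The implication (ii)$\Rightarrow$(i) is trivial.

Assume (iii). By \cite{DGL}, $E$ has an equivalent locally uniformly rotund norm. Such a norm is Kadec, that is, the weak and norm topologies agree on its unit sphere. By \cite{Hansell}, $E_w$ then has a network $\bigcup_n\Nn_n$ in which every $N\in\Nn_n$ lies in a weakly open set $G_N$ missing all other members of $\Nn_n$. Intersecting with a subspace $X$ of $E_w$, we obtain a network of the same kind in $X$. Given an open cover of $X$, choose a member $U_N\supset N$ of the cover whenever one exists. Let $\UU_n$ consist of the resulting sets $G_N\cap U_N$ with $N\in\Nn_n$. Every point of $X$ belongs to exactly one member of some $\UU_n$, which proves (ii).

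Finally, the weak and norm Borel sets of a space with a Kadec norm coincide \cite{Edgar}. A complete metric space of measure-free density is a Radon space (see \cite{MS} and \cite[\S438]{Fr4}). Since norm compact sets are weakly compact, (iv) follows.
\end{proof}

\end{document}
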